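\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\eps}{\varepsilon}
\newcommand{\Pc}{\mathcal P}
\newcommand{\Fc}{\mathcal F}
\newcommand{\Sc}{\mathcal S}
\newcommand{\Tc}{\mathcal T}
\newcommand{\W}{\mathsf W}
\newcommand{\J}{\mathsf J}
\newcommand{\G}{\mathsf G}
\newcommand{\E}{\mathbb E}
\newcommand{\dif}{\mathrm d}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Cov}{Cov}

\title{Freezing of the optical branch beyond the first resonance in a diatomic FPU chain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider an FPU chain with alternating masses $m_1>m_2$ at large inverse temperature $\beta$, in the thermodynamic limit. Let $n=\lceil\sqrt{m_1/m_2}\,\rceil$. We show that, for every mass ratio, the total action of the optical branch is frozen for times $\beta^{n/2-o(1)}$. The same holds for the energies of the two branches, up to a loss of correlation of order $(m_2/m_1)^2$. The exponent is at least twice the one known before, and for $m_1/m_2<3$ we prove that it is sharp. We also give a bound uniform in the masses, which reaches times $\exp(c\beta^{1/3})$.
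\end{abstract}

\section{Introduction}

The normal modes of a chain with alternating masses $m_1>m_2$ form an acoustic and an optical branch, separated by a gap. Galgani, Giorgilli, Martinoli and Vanzini \cite{GGMV} found numerically that the branches exchange energy very slowly. Nekhoroshev-type estimates at bounded total energy were given in \cite{GGMV,BG}. In the thermodynamic limit, Maiocchi \cite{M} proved that the energy of each branch stays correlated with its initial value for times
\[
\beta^{S/2},\qquad S=\bigl\lfloor\tfrac12\sqrt{m_1/m_2}\bigr\rfloor ,
\]
if the inverse temperature $\beta$ and the mass ratio are large. To our knowledge this is still the best result; see the survey \cite{BCM}.

In this paper we obtain the time
\[
\beta^{n/2}/\log^3\beta,\qquad n=\bigl\lceil\sqrt{m_1/m_2}\,\bigr\rceil\ge2S ,
\]
for every $m_1/m_2>4$. For instance, $\beta^{1/2}$ becomes $\beta^{3/2}$ at mass ratio $5$, and $\beta^{5/2}$ becomes $\beta^5$ at mass ratio $100$, up to the logarithm. For the remaining ratios, where $n=2$, we obtain the time $\beta^\gamma$ for every $\gamma<1$. If $m_1/m_2<3$, this is almost the relaxation time predicted by the kinetic theory of Pezzi et al.\ \cite{P}, and in that range we also bound the loss of correlation from below.

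The number $n$ is the least number of acoustic phonons whose frequencies can add up to an optical one. A normal form can be pushed up to this resonance, and gives the time $\beta^{(n-1)/2}$. To go further, we show that the resonant term has square-root cancellation in time along the \emph{nonlinear} flow, on intervals of length almost $\beta$. For this we write the Liouville operator in Wick-ordered form and sum about $\log\beta$ terms of its Dyson series. A single operator bound on the time integral of the cubic interaction controls all these terms.

The use of approximate integrals in the $L^2$ norm of the Gibbs measure goes back to Carati \cite{C} and was developed in \cite{CM,MBC,GPP}. Stretched exponential times were obtained for Klein--Gordon chains in \cite{CM,GPP}. From \cite{M} we take the idea of continuing the optical action to a formal integral, and the norm on polynomials. Comparison with a product measure is also used in \cite{MBC,GMMP}. Non-Gaussian Wick polynomials were applied to lattice dynamics by Lukkarinen and Marcozzi \cite{LM}. Our bound on iterated integrals is an elementary borderline case of Lyons' extension theorem \cite{L}; Gubinelli \cite{Gu} applied such ideas to dispersive equations in the interaction picture. The role of the first resonance that changes the number of phonons is discussed, for a pinned lattice, by Huveneers and Lukkarinen \cite{HL}.

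Section~\ref{s:main} contains the statements. Section~\ref{s:tech} proves a theorem on an auxiliary quantity, from which Theorems~\ref{t:main} and~\ref{t:unif} are deduced in Section~\ref{s:ded}. Small mass ratios are treated in Section~\ref{s:small}, and Section~\ref{s:rem} says what remains open. The properties of the dispersion relation and some technical proofs are in the appendices.

\section{The model and the main results}\label{s:main}

The Hamiltonian of the periodic chain is
\[
H=\sum_{x\in\mathbb Z/2N\mathbb Z}\Bigl(\frac{p_x^2}{2m(x)}+V(q_{x+1}-q_x)\Bigr),\qquad
V(r)=\frac{r^2}2(1+Ar+Br^2),
\]
where $m(x)=m_1$ for odd $x$ and $m(x)=m_2$ for even $x$. We assume $A^2<4B$, so that $0$ is the only absolute minimum of $V$. We choose the unit of time so that $m_2=2$, and put
\[
\eps=\sqrt{m_2/m_1}<1,\qquad n=\lceil1/\eps\rceil,\qquad\lambda=\beta^{-1/2}.
\]

We use the variables $y=(u,r)\in\mathbb R^{4N}$ given by $u_x=\sqrt{\beta/m(x)}\,p_x$ and $r_x=\sqrt\beta\,(q_{x+1}-q_x)$, and measure energies in units of $1/\beta$. Then
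\[
H=\sum_x\Bigl(\frac{u_x^2}2+U(r_x)\Bigr)=H_0+\lambda H_1+\lambda^2H_2,\qquad U(r)=\lambda^{-2}V(\lambda r),
\]
with $H_0=|y|^2/2$ and $H_j$ homogeneous of degree $j+2$. The equations of motion are $\dot y=\J\nabla H$, where
\[
\J(u,r)=(-D^Tr,Du),\qquad (Du)_x=\frac{u_{x+1}}{\sqrt{m(x+1)}}-\frac{u_x}{\sqrt{m(x)}} .
\]
The Poisson bracket is $\{f,g\}=\nabla f\cdot\J\nabla g$. The eigenvalues of $\J$ are $\pm i\omega^+(\kappa)$ and $\pm i\omega^-(\kappa)$, where $\kappa\in\frac{2\pi}N\mathbb Z$ is taken modulo $2\pi$ and
\begin{equation}\label{e:freq}
\omega^\pm(\kappa)^2=\tfrac12\bigl(1+\eps^2\pm|1+\eps^2e^{i\kappa}|\bigr).
\end{equation}
Thus $0\le\omega^-\le\eps$ on the acoustic branch and $1\le\omega^+\le\sqrt{1+\eps^2}$ on the optical one. Let $\Pi^\pm$ be the corresponding spectral projections. The energies of the branches and the total optical action are
\[
E^\pm=\tfrac12|\Pi^\pm y|^2,\qquad\Phi_0=\tfrac12\,y\cdot|\J|^{-1}\Pi^+y .
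\]

The Gibbs measure $\mu$ has density proportional to $e^{-H}$ on the hyperplane $\sum_xr_x=0$, and is invariant under the flow $g^t$. We write $\langle F\rangle$, $\sigma_F$ and $\|F\|$ for the mean, the standard deviation and the $L^2(\mu)$ norm. We put $F^t=F\circ g^t$ and $C_F(t)=\langle F^tF\rangle-\langle F\rangle^2$. The relative loss of correlation is
\[
d_F(t)=\frac{C_F(0)-C_F(t)}{\sigma_F^2}=\frac{\|F^t-F\|^2}{2\sigma_F^2}.
\]

Throughout, $C_0,c_0$ are positive constants that depend only on $A$ and $B$. The constants $C,c,\beta^*$ may also depend on the mass ratio, and on $\gamma$ where it appears. Their values may change from line to line.

\begin{theorem}\label{t:main}
Let $m_1/m_2>4$. For $N\ge\beta\ge\beta^*$ and all $t$,
\begin{align*}
d_{\Phi_0}(t)&\le C\Bigl(\frac1\beta+\frac{t^2\log^6\beta}{\beta^{n}}\Bigr),\\
d_{E^\pm}(t)&\le C_0\Bigl(\frac{m_2}{m_1}\Bigr)^2+C\Bigl(\frac1\beta+\frac{t^2\log^6\beta}{\beta^{n}}\Bigr).
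\end{align*}
\end{theorem}

\begin{corollary}\label{c:main}
Under the same hypotheses, for each $|t|\le c\,\beta^{n/2}/\log^3\beta$,
\[
\mu\Bigl(|E^\pm\circ g^t-E^\pm|>\sqrt{m_2/m_1}\;\sigma_{E^\pm}\Bigr)\le C_0\,m_2/m_1 .
\]
\end{corollary}

The next estimate has a slightly smaller exponent. In exchange, its constants do not depend on the masses, and $N$ is not tied to $\beta$.

\begin{theorem}\label{t:unif}
Let $R$ be an integer with $1\le R\le\sqrt{m_1/m_2}-1$. For $\beta\ge C_0R^3$, $N\ge C_0R$ and all $t$,
\[
d_{E^\pm}(t)\le C_0\Bigl[\Bigl(\frac{m_2}{m_1}\Bigr)^2+\frac1\beta+t^2\Bigl(\frac{C_0R^3}{\beta}\Bigr)^R\Bigr].
\]
\end{theorem}

Take the largest admissible $R$ with $C_0R^3\le\beta/e^2$. The last term is then at most $t^2e^{-2R}$, so the energies are frozen for times $\exp(c_0\min\{\sqrt{m_1/m_2},\beta^{1/3}\})$.

\begin{theorem}\label{t:small}
Let $1<m_1/m_2\le4$ and $0<\gamma<1$. Let $F$ be one of $E^+,E^-,\Phi_0$, and let $\beta\ge\beta^*$.
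\begin{enumerate}
\item[(i)] For $N\ge\beta$ and $|t|\le\beta^\gamma$ one has $d_F(t)\le\beta^{-c}$.
\item[(ii)] If $m_1/m_2<3$ and $A\ne0$, then $\liminf_{N\to\infty}d_F(\beta^\gamma)\ge c\,\beta^{\gamma-1}$.
\end{enumerate}
\end{theorem}

Let $\gamma_*$ be the supremum of the $\gamma$ for which, in the thermodynamic limit, $d_{\Phi_0}$ is bounded on $[0,\beta^\gamma]$ by some negative power of $\beta$. Theorems~\ref{t:main} and~\ref{t:small} give
\[
\gamma_*\ge\tfrac12\bigl\lceil\sqrt{m_1/m_2}\,\bigr\rceil\qquad\text{for all }m_1>m_2,
\]
with equality if $m_1/m_2<3$ and $A\ne0$. This is the sense in which the exponent is sharp.

For comparison, Theorem~1 of \cite{M} reads $d_{E^\pm}(t)\le K_2(\beta^{-1/2}+m_2/m_1)$ for $t\le K_1\beta^{S/2}$. So we at least double the exponent of the time, and we square both terms of the error. The constants in \cite{M} are stated without a dependence on the masses, but in the proof (Section~3.4 there) they absorb factors $C^S(S!)^{5/2}$. We therefore read that result at fixed mass ratio. The corresponding factor in Theorem~\ref{t:unif} is $C_0^R(R!)^{3/2}$.

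\section{Proof of Theorems~\ref{t:main} and~\ref{t:unif}: the technical part}\label{s:tech}

Both theorems follow from the existence of an almost conserved correction of $\Phi_0$.

\begin{theorem}\label{t:aux}
(a) Under the hypotheses of Theorem~\ref{t:main} there is a polynomial $\Phi$ with
\[
\sigma_{\Phi-\Phi_0}\le C\lambda\sqrt N,\qquad
\|\Phi^t-\Phi\|\le C\sqrt N\,(\lambda+|t|\lambda^n\log^3\beta).
\]
(b) Under the hypotheses of Theorem~\ref{t:unif} there is a polynomial $\Phi$ with
\[
\sigma_{\Phi-\Phi_0}\le C_0\lambda\sqrt N,\qquad
\|\Phi^t-\Phi\|\le\sqrt N\,|t|\,(C_0\lambda R^{3/2})^R .
\]
\end{theorem}

We construct $\Phi$ in Section~\ref{s:formal} and estimate variances in Section~\ref{s:wick}. This is enough for (b). The resonant term, which matters for (a), is treated in Sections~\ref{s:gen} and~\ref{s:res}.

\subsection{Polynomials and the formal integral}\label{s:formal}

Choose an orthonormal basis $(e_a)$ of $\mathbb C^{4N}$ of joint eigenvectors of $\J$ and of the translation by two sites, with eigenvalues $i\nu_a$ and $e^{i\kappa_a}$. We take it closed under conjugation and write $\overline{e_a}=e_{\bar a}$. There are four \emph{modes} $a$ for each wave number, and each component of $e_a$ has modulus at most $N^{-1/2}$. Put $z_a=\overline{e_a}\cdot y$ and $\partial_a=\partial/\partial z_a$. With $L_0=\{\cdot,H_0\}$ we have
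\[
L_0z_a=i\nu_az_a,\qquad\{z_a,\Phi_0\}=i\mathfrak q_az_a,
\]
where $\mathfrak q_a=\operatorname{sign}\nu_a$ for optical modes and $\mathfrak q_a=0$ for acoustic ones. The \emph{frequency} and the \emph{charge} of a monomial are the sums of $\nu_a$ and of $\mathfrak q_a$ over its factors. Let $\Pi$ be the projection onto monomials of nonzero charge.

Let $\Pc_s$ be the space of polynomials
\[
f=N^{1-s/2}\sum_{\kappa_{a_1}+\dots+\kappa_{a_s}=0}f_{a_1\dots a_s}z_{a_1}\cdots z_{a_s}
\]
with symmetric coefficients, and let $\|f\|_+=\max|f_{a_1\dots a_s}|$. The bound on the components of $e_a$ gives $\|H_1\|_+,\|H_2\|_+\le C_0$. Moreover $\{z_a,z_b\}$ has modulus at most $\sqrt2$ and vanishes unless $\kappa_a+\kappa_b=0$. Once the other indices are fixed, at most $16$ pairs $(a,b)$ contribute to a bracket. Hence, for $f\in\Pc_s$ and $g\in\Pc_{s'}$,
\begin{equation}\label{e:bracket}
\{f,g\}\in\Pc_{s+s'-2},\qquad\|\{f,g\}\|_+\le23\,ss'\,\|f\|_+\|g\|_+ .
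\end{equation}
Finally, put
\[
\Omega_j(\kappa_1,\dots,\kappa_j)=\omega^+(\kappa_1+\dots+\kappa_j)-\omega^-(\kappa_1)-\dots-\omega^-(\kappa_j).
\]

\begin{lemma}\label{l:gap}
The frequency $\nu$ of a monomial in $\Pc_s$ with nonzero charge satisfies $|\nu|\ge1-(s-1)\eps$. It satisfies $|\nu|\ge1-(s-2)\eps$, unless there is exactly one optical factor and all other factors have frequencies of the opposite sign. In that case $\nu=\pm\Omega_{s-1}$, evaluated at the acoustic wave numbers.
\end{lemma}

\begin{proof}
We may assume that the charge is positive. Pair each negative optical factor with a positive one. A pair contributes at least $1-\sqrt{1+\eps^2}\ge-\eps$, and so does an acoustic factor. At least one positive optical factor is unpaired, and it contributes at least $1$. This gives the first bound. One $\eps$ is saved if there is a pair, or if a second factor has nonnegative frequency.
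\end{proof}

Fix $1\le R\le n-1$. We look for $\chi=\sum_{j=1}^{R-1}\lambda^j\chi_j$, with $\chi_j\in\Pi\Pc_{j+2}$, such that the formal series $Z=e^{\ad}H=\sum\lambda^jZ_j$ satisfies $\Pi Z_j=0$ for $j<R$. Here $\ad=\{\chi,\cdot\}$. With $\Psi=L_0\chi$ and $H'=H-H_0$, the condition is
\begin{equation}\label{e:hom}
\Psi=-\Pi\Bigl[H'+\sum_{m\ge1}\ad^m\Bigl(\frac{H'}{m!}+\frac{\Psi}{(m+1)!}\Bigr)\Bigr]\pmod{\lambda^R}.
\end{equation}
The term of order $j$ on the right involves only the $\chi_i$ with $i<j$. For $j<R$, Lemma~\ref{l:gap} shows that $L_0$ is invertible on $\Pi\Pc_{j+2}$, with inverse of norm at most $(1-(j+1)\eps)^{-1}$. So \eqref{e:hom} determines $\chi$.

Write $e^{-\ad}\Phi_0=\sum_j\lambda^j\Phi_j$, with $\Phi_j\in\Pc_{j+2}$, and $\Phi^{(m)}=\sum_{j\le m}\lambda^j\Phi_j$. We have
\[
\{e^{-\ad}\Phi_0,H\}=e^{-\ad}\{\Phi_0,Z\}=\lambda^R\Upsilon+O(\lambda^{R+1}),\qquad\Upsilon=\{\Phi_0,Z_R\}\in\Pi\Pc_{R+2}.
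\]
Consequently
\begin{equation}\label{e:dot}
\{\Phi^{(R-1)},H\}=\lambda^R\mathcal R_{R-1},\qquad
\{\Phi^{(R)},H\}=\lambda^R\Upsilon+\lambda^{R+1}\mathcal R_R,
\end{equation}
where $\mathcal R_m=\{\Phi_m,H_1+\lambda H_2\}+\{\Phi_{m-1},H_2\}$ and $\Phi_{-1}=0$. By \eqref{e:bracket}, $\|\Upsilon\|_+\le C$ and $\|\Phi_j\|_+\le C$ for $j\le R$. The following uniform version is proved in Appendix~\ref{a:nf}.

\begin{lemma}\label{l:nf}
If $(R+1)\eps\le1$, then $\|\Phi_j\|_+\le(C_0j)^j$ for $1\le j<R$.
\end{lemma}

\subsection{Wick ordering and variances}\label{s:wick}

Let $\E$ be the expectation for the product measure under which the $u_x$ are standard Gaussian and the $r_x$ have density proportional to $e^{-U(r)+Pr}$. The number $P$ is chosen so that $\E r_x=0$. Conditioning this measure on $\sum r_x=0$ gives $\mu$. Let $\psi(z)=\log\E e^{zr_x}$. For a coordinate $y_i$, let $\psi_i=\psi$ if $y_i$ is an $r_x$, and $\psi_i(z)=z^2/2$ if it is a $u_x$. Wick ordering is the invertible operator on polynomials
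\[
\W=\exp\Bigl(-\sum_i\psi_i(\partial_{y_i})\Bigr).
\]

Let $\Fc_s$ be the space of all polynomials of degree at most $s$, with the Fock norm
\[
\Bigl\|\sum_\alpha f_\alpha y^\alpha\Bigr\|_\Fc^2=\sum_\alpha\alpha!\,|f_\alpha|^2 .
\]
In degree $d$ this is $d!$ times the squared Euclidean norm of the symmetric tensor of coefficients. So the norm has the same form in the variables $z_a$, and $e^{tL_0}$ is unitary. Counting indices gives
\begin{equation}\label{e:plusF}
\|f\|_\Fc\le2^d\sqrt{d!\,N}\,\|f\|_+\qquad(f\in\Pc_d,\ d\ge1).
\end{equation}

\begin{lemma}\label{l:wick}
Let $1\le s\le c_0\min(\beta^{1/3},N)$.
\begin{enumerate}
\item[(a)] $\psi$ is analytic on $|z|\le10\sqrt s$, and there $|\psi(z)-z^2/2|\le C_0\lambda s^{3/2}\le1$.
\item[(b)] $\|\W f\|\le C_0^s\|f\|_\Fc$ for $f\in\Fc_s$.
\item[(c)] $\sigma_f\le\sqrt N\,(C_0s)^{s/2}\|f\|_+$ for $f\in\Pc_s$.
\item[(d)] Let $f\in\Pc_s$ with $\|f\|_+\le1$, and let $\tilde f=e^{\Delta/2}f$, where $\Delta$ is the Laplacian. The homogeneous components of $\tilde f$ have bounded norms $\|\cdot\|_+$, and $\sigma_{f-\W\tilde f}=O(\lambda\sqrt N)$. The constants depend only on $s,A,B$.
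\end{enumerate}
\end{lemma}

The proof is in Appendix~\ref{a:wick}. In the rest of the paper $s$ is always in the range of this lemma.

\subsection{The Liouville operator in Wick-ordered form}\label{s:gen}

Let $\hat L=\W^{-1}\{\cdot,H\}\W$. Suppose that a family of polynomials satisfies $\partial_th=\hat Lh+v$. Differentiating $(\W h(\tau))^{t-\tau}$ in $\tau$ gives
\begin{equation}\label{e:duh}
\W h(t)-(\W h(0))^t=\int_0^t(\W v(\tau))^{t-\tau}\,\dif\tau .
\end{equation}
Since $\mu$ is invariant, the integrand has norm $\|\W v(\tau)\|$.

We shall use the usual bound for creation and annihilation operators. On $\Fc_s$,
\begin{equation}\label{e:fock}
\Bigl\|\sum\mathsf T_{a_1\dots a_j}^{b_1\dots b_m}z_{a_1}\cdots z_{a_j}\partial_{b_1}\cdots\partial_{b_m}\Bigr\|\le(s+j)^{j/2}s^{m/2}\|\mathsf T\|,
\end{equation}
where $\|\mathsf T\|$ is the norm of $\mathsf T$ as a map from $m$-tensors to $j$-tensors. Indeed, the operator sends a symmetric $d$-tensor $f$ to the symmetrization of $\frac{d!}{(d-m)!}(\mathsf T\otimes1)f$. The same bound holds in the variables $y$.

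\begin{lemma}\label{l:gen}
We have $\hat L=L_0+\lambda L_1+L_2$, where
\[
L_1=-3A\sum_x\bigl(\tfrac12r_x^2+r_x\partial_{r_x}\bigr)(D\partial_u)_x .
\]
The operator $L_2$ raises the degree by at most $2$, and its norm on $\Fc_s$ is at most $C_0\lambda^2s^2$.
\end{lemma}

\begin{proof}
We have $\{\cdot,H\}=\sum_x[(Du)_x\partial_{r_x}-U'(r_x)(D\partial_u)_x]$. Derivatives commute with $\W$, and $\W^{-1}u_x\W=u_x+\partial_{u_x}$. In one variable, $\W e^{zr}=e^{zr-\psi(z)}$ and $\W^{-1}f(r)=\E f(r+r')$, with $r'$ distributed as $r_x$. Testing on $e^{zr}$ therefore gives
\[
\W^{-1}U'(r)\W=\sum_{j=0}^3\frac{r^j}{j!}\,\mathfrak m_j(\partial_r),\qquad
\mathfrak m_j(z)=\E\bigl[U^{(j+1)}(r')e^{zr'-\psi(z)}\bigr].
\]
Integration by parts gives $\mathfrak m_0=z+P$. The term $z$ cancels the term produced by conjugating $u$. The term $P$ drops out because $\sum_x(D\partial_u)_x=0$. Next,
\[
\mathfrak m_1=1+3A\lambda\psi'+6B\lambda^2(\psi''+\psi'^2),\quad
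\mathfrak m_2=3A\lambda+12B\lambda^2\psi',\quad \mathfrak m_3=12B\lambda^2 .
\]
The part $1+3A\lambda z$ of $\mathfrak m_1$ and the part $3A\lambda$ of $\mathfrak m_2$ complete $L_0+\lambda L_1$.

By Lemma~\ref{l:wick}(a) and Cauchy's estimate, the rest of $\mathfrak m_j$ is at most $C_0\lambda^2s^{(3-j)/2}$ on $|z|\le2\sqrt s$. So its $m$-th Taylor coefficient is at most $C_0\lambda^2s^{(3-j)/2}(2\sqrt s)^{-m}$. For $1\le j\le3$, the operator $\sum_xr_x^j\partial_{r_x}^m(D\partial_u)_x$ has the form \eqref{e:fock} with $\|\mathsf T\|\le\|D\|\le\sqrt2$. Its norm is thus at most $C_0s^{(j+m+1)/2}$. Summing over $j$ and $m$ proves the lemma.
\end{proof}

A \emph{triple} $(a;b,c)$ consists of three modes with $\kappa_a=\kappa_b+\kappa_c$. Its detuning is $\Omega=\nu_a-\nu_b-\nu_c$. We call it \emph{mixed} if exactly one of its modes is optical. In terms of modes,
\begin{equation}\label{e:L1}
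L_1=\frac{3iA}2\sum_{(a;b,c)}\Bigl[\nu_a\theta_{abc}\,z_bz_c\partial_a+(\nu_b+\nu_c)\overline{\theta_{abc}}\,z_a\partial_b\partial_c\Bigr].
\end{equation}
Here $\theta_{abc}=\sum_x\overline{e_a(x)}e_b(x)e_c(x)$, where $e_a(x)$ is the component of $e_a$ along $r_x$. In particular $|\theta_{abc}|\le2N^{-1/2}$. For a set $\Sc$ of triples, let $L_1^\Sc$ be the sum \eqref{e:L1} restricted to $\Sc$.

In Appendix~\ref{a:modes} we show that every triple which is not mixed satisfies
\begin{equation}\label{e:three}
|\Omega|\ge c\,|\nu_a\nu_b\nu_c| .
\end{equation}
Long acoustic waves do produce small denominators. The next lemma shows that the factors $\nu_a$ and $\nu_b+\nu_c$ in \eqref{e:L1} compensate for them.

\begin{lemma}\label{l:half}
Let $\Lambda\ge1$. Suppose that, for each $a$ and each $\delta>0$, the set $\Sc$ contains at most $\Lambda^2(1+N\delta)$ mixed triples $(a;b,c)$ with $|\Omega|\le\delta$. Then on $\Fc_s$, for every interval $I$ of length $\ell\le N$,
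\[
\|L_1^\Sc\|\le Cs^{3/2},\qquad
\Bigl\|\int_Ie^{-\tau L_0}L_1^\Sc e^{\tau L_0}\dif\tau\Bigr\|\le C\Lambda s^{3/2}\sqrt\ell .
\]
If $m_1/m_2>4$, this applies to $L_1$ itself with $\Lambda=C$.
\end{lemma}

\begin{proof}
A pair $(b,c)$ belongs to four triples. So the matrix $\mathsf T$ of either part of \eqref{e:L1} satisfies $\|\mathsf T\|^2\le4\max_a\sum_{b,c}|\mathsf T_{abc}|^2$. With \eqref{e:fock} this gives the first bound.

The time integral multiplies each coefficient by a number of modulus at most $\min(\ell,2/|\Omega|)$. Also $|\nu_b+\nu_c|\le|\nu_a|+|\Omega|$. It is therefore enough to show that, for each $a$,
\[
\frac1N\sum_{b,c:\,(a;b,c)\in\Sc}(\nu_a^2+\Omega^2)\min(\ell,2/|\Omega|)^2\le C\Lambda^2\ell .
\]
The terms with $\Omega^2$ are each at most $2\ell|\Omega|\le C\ell$, and there are at most $16N$ of them. By a dyadic decomposition in $|\Omega|$, the mixed triples contribute at most
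\[
\frac CN\sum_{j\ge0}\ell^24^{-j}\Lambda^2(1+N2^j/\ell)\le C\Lambda^2\ell .
\]

For the other triples we have $|\Omega|\ge c\,\nu_a^2\min(|\nu_b|,|\nu_c|)$. This follows from \eqref{e:three} if $\max(|\nu_b|,|\nu_c|)\ge|\nu_a|/4$, and otherwise from $|\Omega|\ge|\nu_a|/2$. Since $|\nu_b|\ge c|\kappa_b|$ for $\kappa_b\in(-\pi,\pi]$, these triples contribute at most
\[
\frac CN\sum_\kappa\nu_a^2\min\Bigl(\ell,\frac1{\nu_a^2|\kappa|}\Bigr)^2
\le\frac{C\ell^2}N+C\int_0^\infty\min(\ell,1/\xi)^2\,\dif\xi\le C\ell .
\]
The last assertion holds because mixed triples have $|\Omega|\ge1-2\eps$.
\end{proof}

The next lemma passes from one time integral to all terms of the Dyson series. It is proved in Appendix~\ref{a:iter}.

\begin{lemma}\label{l:iter}
Let $T\ge2$, and let $X(\tau)$, $0\le\tau\le T$, be a continuous family of operators on a finite-dimensional normed space. Suppose that $\|X(\tau)\|\le M$ and $\|\int_IX\|\le M|I|^{1/2}$ for all intervals $I\subset[0,T]$. Then
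\[
X_k(I)=\int_{\tau_1<\dots<\tau_k,\ \tau_j\in I}X(\tau_k)\cdots X(\tau_1)\,\dif\tau_1\cdots\dif\tau_k
\]
satisfies $\|X_k(I)\|\le\bigl(C_0M\sqrt{|I|\log T}\bigr)^k$ for all $k\ge1$.
\end{lemma}

\subsection{The time integral of the resonant term}\label{s:res}

Let $m_1/m_2>4$, so that $n\ge3$. Take $R=n-1$ and put $\tilde\Upsilon=e^{\Delta/2}\Upsilon$.

\begin{lemma}\label{l:res}
Let $N\ge\beta\ge\beta^*$ and $T=c\beta/\log^4\beta$, with $c$ small. For $0\le t\le T$,
\[
\Bigl\|\int_0^t(\W\tilde\Upsilon)^\tau\dif\tau\Bigr\|\le C\sqrt{Nt}\,\log\beta .
\]
\end{lemma}

\begin{proof}
We first consider the linear flow. The flow of $\Phi_0$ is orthogonal, so it commutes with $\Delta$. Hence all monomials of $\tilde\Upsilon$ have nonzero charge. Their degrees are at most $n+1$. By Lemma~\ref{l:gap}, their frequencies have modulus at least $1-(n-1)\eps>0$, except for those equal to $\pm\Omega_n$. By Lemma~\ref{l:wick}(d), for an interval $I$ of length $\ell\le T$,
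\[
\Bigl\|\int_Ie^{-\tau L_0}\tilde\Upsilon\,\dif\tau\Bigr\|_\Fc^2\le CN\Bigl(\ell+N^{-n}\sum_{\kappa_1,\dots,\kappa_n}(\ell^{-1}+|\Omega_n|)^{-2}\Bigr).
\]
Since $\Omega_n$ is Lipschitz and $\ell\le N$, the normalized sum is at most a constant times the corresponding integral. In Appendix~\ref{a:modes} we prove
\begin{equation}\label{e:sub}
\operatorname{meas}\{|\Omega_n|\le\delta\}\le C\delta\log(2+1/\delta).
\end{equation}
A dyadic decomposition now gives
\begin{equation}\label{e:free}
\|\tilde\Upsilon\|_\Fc\le M',\qquad
\Bigl\|\int_Ie^{-\tau L_0}\tilde\Upsilon\,\dif\tau\Bigr\|_\Fc\le M'\sqrt\ell,\qquad M'=C\sqrt{N\log\beta}.
\end{equation}

Now let $Q=\lambda L_1+L_2$, $K=\lceil\log_2\beta\rceil$ and $s=n+2K+1$. Define
\[
h_1(t)=\int_0^te^{(t-\tau)L_0}\tilde\Upsilon\,\dif\tau,\qquad
h_{k+1}(t)=\int_0^te^{(t-\tau)L_0}Qh_k(\tau)\,\dif\tau .
\]
The degree of $h_k$ is at most $n+2k-1$. So $h_k$ and $Qh_k$, for $k\le K$, are unchanged if we replace $Q$ by its compression to $\Fc_s$. By Lemmas~\ref{l:gen} and~\ref{l:half}, for $\ell\le T$,
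\[
\Bigl\|\int_Ie^{-\tau L_0}Qe^{\tau L_0}\dif\tau\Bigr\|\le C\lambda s^{3/2}\sqrt\ell+C\lambda^2s^2\ell\le M\sqrt\ell,\qquad M=C\lambda\log^{3/2}\beta ,
\]
and also $\|Q\|\le M$. On $\Fc_s\oplus\mathbb C$, with the sum of the two norms, put
\[
X(\tau)(f,\xi)=\Bigl(e^{-\tau L_0}Qe^{\tau L_0}f+\xi\frac M{M'}e^{-\tau L_0}\tilde\Upsilon,\ 0\Bigr).
\]
By \eqref{e:free}, Lemma~\ref{l:iter} applies. The first component of $X_k([0,t])(0,1)$ is $(M/M')e^{-tL_0}h_k(t)$. Hence
\[
\|h_k(t)\|_\Fc\le C\sqrt{Nt}\,\log\beta\ \bigl(C_0M\sqrt{T\log\beta}\bigr)^{k-1}.
\]
We can make $M\sqrt{T\log\beta}$ as small as we wish by the choice of $c$ in $T$. This absorbs the factor $C_0^{n+2k+1}$ from Lemma~\ref{l:wick}(b), and gives
\[
\|\W h_k(t)\|+\|\W Qh_k(t)\|\le C\,2^{-k}\sqrt{Nt}\,\log\beta\qquad(k\le K).
\]
The sum $h=h_1+\dots+h_K$ satisfies $h(0)=0$ and $\partial_th=\hat Lh+\tilde\Upsilon-Qh_K$. The lemma follows from \eqref{e:duh}, since $2^{-K}T\le1$.
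\end{proof}

\subsection{End of the proof of Theorem~\ref{t:aux}}

By invariance of $\mu$ we may take $t\ge0$. Since $\Phi^t-\Phi$ has mean zero, it suffices to bound its standard deviation.

For (a), take $R=n-1$ and $\Phi=\Phi^{(R)}$. The first estimate follows from Lemma~\ref{l:wick}(c). By \eqref{e:dot} and Lemma~\ref{l:wick}(c,d), the polynomial $\{\Phi,H\}-\lambda^{n-1}\W\tilde\Upsilon$ has standard deviation at most $C\lambda^n\sqrt N$. Split $[0,t]$ into intervals of length $T$ and one shorter interval, and use Lemma~\ref{l:res} on each. This gives
\[
\|\Phi^t-\Phi\|\le C\sqrt N\Bigl(\lambda^nt+\lambda^{n-1}\bigl(\sqrt t+t/\sqrt T\bigr)\log\beta\Bigr).
\]
Now $T^{-1/2}=C\lambda\log^2\beta$, and $\lambda^{n-1}\sqrt t\log\beta\le\lambda^{n-2}+\lambda^nt\log^2\beta$. As $n\ge3$, (a) follows.

For (b), take $\Phi=\Phi^{(R-1)}$. Lemmas~\ref{l:nf} and~\ref{l:wick}(c) give
\[
\sigma_{\Phi-\Phi_0}\le\sqrt N\sum_{j=1}^{R-1}(C_0\lambda j^{3/2})^j .
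\]
This is at most $C_0\lambda\sqrt N$ because $\lambda R^{3/2}$ is small. The same lemmas and \eqref{e:bracket} give $\sigma_{\mathcal R_{R-1}}\le\sqrt N(C_0R^{3/2})^R$. We conclude by integrating the first identity in \eqref{e:dot}. \qed

\section{Proof of Theorems~\ref{t:main} and~\ref{t:unif} and of Corollary~\ref{c:main}}\label{s:ded}

Since $\J^2$ is block diagonal, each of $E^\pm$ and $\Phi_0$ is the sum of a quadratic form in $u$ and one in $r$. These are independent under $\mu$, and the first has variance at least $N/4$. Hence
\begin{equation}\label{e:low}
\sigma_{E^\pm}^2\ge N/4,\qquad\sigma_{\Phi_0}^2\ge N/4 .
\end{equation}
For any two observables,
\begin{equation}\label{e:tri}
\|F^t-F\|\le\|G^t-G\|+2\sigma_{F-G}.
\end{equation}
We have $\|E^+-\Phi_0\|_+\le\eps^2$ and $E^++E^-=H_0$. So Lemma~\ref{l:wick}(c) gives
\begin{equation}\label{e:comp}
\sigma_{E^+-\Phi_0}\le C_0\eps^2\sqrt N,\qquad\sigma_{E^++E^--H}\le C_0\lambda\sqrt N .
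\end{equation}
Apply \eqref{e:tri} with $G=\Phi$ when $F=\Phi_0$ or $F=E^+$, and with $G=H-\Phi$ when $F=E^-$. Squaring, and using Theorem~\ref{t:aux} and \eqref{e:low}, we obtain both theorems.

In the corollary, choose $c$ small and $\beta^*$ large so that $d_{E^\pm}(t)\le C_0\eps^4$. Chebyshev's inequality then bounds the probability by $2d_{E^\pm}(t)/\eps^2\le C_0\eps^2$. \qed

\section{Proof of Theorem~\ref{t:small}}\label{s:small}

Now $1/2\le\eps<1$ and $T=\beta^\gamma$. Mixed triples may be \emph{resonant}, that is, have $\Omega=0$. The hypothesis of Lemma~\ref{l:half} may fail near a resonant mixed triple at which the derivative $\Omega'$ of $\Omega$ in $\kappa_b$, at fixed $a$, vanishes. We call such a triple \emph{singular}. We shall see that a fixed number of terms of the Dyson series never meets the singular triples, if the observable avoids a finite set of modes.

We regard modes as points $(e^{i\kappa},\nu)$ of the compact algebraic curve $\Gamma$ given by $|\nu|\in\{\omega^+(\kappa),\omega^-(\kappa)\}$, with $\kappa$ arbitrary. A mode is \emph{hard} if $\nu\ne0$. In Appendix~\ref{a:modes} we prove the following.

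\begin{lemma}\label{l:geom}
Each hard mode belongs to finitely many resonant triples, and there are finitely many singular triples. If $m_1/m_2<3$, there are infinitely many resonant mixed triples with $a$ optical. Near each of them with $\kappa_a\ne0$, the quantity $\sqrt N|\theta_{abc}|$ is bounded below.
\end{lemma}

We use two standard facts on semialgebraic sets \cite[Chapter~2]{BCR}. An infinite semialgebraic set contains an analytic arc. A positive semialgebraic function of $\rho\in(0,1)$ is at least $\rho^p$ for some $p$ and all small $\rho$.

For $\eta>0$ let $\Sc$ be the set of triples with $|\Omega|<\eta|\nu_a|$. For $f\in\Fc_3$ define
\[
h_0(t)=e^{tL_0}f,\qquad h_{k+1}(t)=\lambda\int_0^te^{(t-\tau)L_0}L_1^\Sc h_k(\tau)\,\dif\tau .
\]
Below, ``$\rho$-close'' means at distance less than $\rho$.

\begin{lemma}\label{l:avoid}
There are a finite set $\Sigma\subset\Gamma$, a number $p>0$ and, for each small $\rho>0$, a choice of $\eta$, with the following property. Let $N\ge\beta\ge\beta^*$, and suppose that
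\[
\vartheta:=\rho^{-p}\lambda\sqrt{T\log\beta}\le\beta^{-(1-\gamma)/4}.
\]
If $f\in\Fc_3$ contains no mode $\rho$-close to $\Sigma$, then for $0\le t\le T$
\begin{gather*}
\|h_1(t)\|_\Fc\le C\vartheta\|f\|_\Fc,\\
\|(\W f)^t-\W(h_0(t)+h_1(t))\|\le C(\vartheta^2+\lambda\rho^{-p})\|f\|_\Fc ,
\end{gather*}
with $C$ independent of $\rho$.
\end{lemma}

\begin{proof}
\emph{Step 1: the modes that can be reached.} Let $K=2+\lceil4/(1-\gamma)\rceil$. Let $\Sigma_0$ be the set of modes of singular triples; these modes are hard. Obtain $\Sigma_{k+1}$ by adding to $\Sigma_k$ all hard modes that share a resonant triple with a mode of $\Sigma_k$. These sets are finite. Put $\Sigma=\Sigma_K$.

We claim that for each $\varrho>0$ there is $\varrho'\in(0,\varrho]$ such that, for $k<K$ and every triple with $|\Omega|<\varrho'|\nu_a|$:
\begin{itemize}
\item if $b$ or $c$ is $\varrho'$-close to $\Sigma_k$, then $a$ is $\varrho$-close to $\Sigma_{k+1}$;
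\item if $a$ is $\varrho'$-close to $\Sigma_k$, then $b$ or $c$ is $\varrho$-close to $\Sigma_{k+1}$.
\end{itemize}
If not, a sequence of counterexamples with $\varrho'\to0$ converges to a resonant triple. In the second case the limit of $b$ or of $c$ is hard, so it lies in $\Sigma_{k+1}$, a contradiction. In the first case we get the same contradiction unless $\nu_a\to0$. But then $|\nu_b|$ and $|\nu_c|$ have the same nonzero limit, so the triples are eventually not mixed. Then \eqref{e:three} contradicts $|\Omega|<\varrho'|\nu_a|$. This proves the claim.

The supremum of the admissible $\varrho'$ is a semialgebraic function of $\varrho$. So we may take $\varrho'=\varrho^{p_1}$ for small $\varrho$. Put $\rho_K=\rho$, $\rho_{k-1}=\rho_k^{p_1}$ and $\eta=\rho_0$. By \eqref{e:L1} and induction on $k\le K$, the polynomial $h_k$ contains no mode $\rho_{K-k}$-close to $\Sigma_{K-k}$. The induction works term by term. Hence $h_0,\dots,h_K$ do not change if we replace $\Sc$ by the subset $\Sc'$ of triples having no mode $\eta$-close to $\Sigma_0$.

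\emph{Step 2: the Dyson terms.} Consider the compact set of mixed triples with $|\Omega|\le(1-\eps)/2$. Their acoustic frequencies have modulus at least $(1-\eps)/2$, so $\Omega$ is smooth near this set. On it, $|\Omega|+|\Omega'|$ is semialgebraic and vanishes only at singular triples. So on its intersection with $\Sc'$ we have $|\Omega|+|\Omega'|\ge\zeta:=\eta^{p_2}$, for some $p_2$.

Fix $a$ and the branches and signs of $b,c$, and cut the circle of $\kappa_b$ into $C/\zeta$ arcs of length $c\zeta$. If an arc contains a mixed triple of $\Sc'$ with $|\Omega|\le\zeta/2$, then $|\Omega'|\ge\zeta/4$ on the whole arc. So at most $C\zeta^{-2}(1+N\delta)$ mixed triples of $\Sc'$ with wave numbers in $\frac{2\pi}N\mathbb Z$ have $|\Omega|\le\delta$. (For $\delta>\zeta/2$ this bound is trivial.) Thus Lemma~\ref{l:half} applies to $\Sc'$ with $\Lambda=C/\zeta$. Choose $p$ so that $\rho^{-p}\ge\max(\Lambda,1/\eta)$. Lemma~\ref{l:iter}, applied on $\Fc_{K+3}$, gives
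\[
\|h_k(t)\|_\Fc\le C\vartheta^k\|f\|_\Fc\qquad(k\le K).
\]

\emph{Step 3: the triples outside $\Sc$.} Those with $\Omega=0$ have $\nu_a=\nu_b+\nu_c=0$ and do not contribute to \eqref{e:L1}. For the others, divide the two terms of \eqref{e:L1} by $-i\Omega$ and $i\Omega$ respectively. This defines an operator $Y$ with $[L_0,Y]=L_1-L_1^\Sc$. Its coefficients are at most $CN^{-1/2}/\eta$, so $\|Y\|\le C/\eta$ in bounded degree. The operator
\[
\hat L(1-\lambda Y)-(1-\lambda Y)(L_0+\lambda L_1^\Sc)=L_2(1-\lambda Y)+\lambda^2(YL_1^\Sc-L_1Y)
\]
therefore has norm at most $C\lambda^2/\eta$. So $h=(1-\lambda Y)(h_0+\dots+h_K)$ satisfies
\[
\|\partial_th-\hat Lh\|_\Fc\le C(\lambda^2/\eta+\lambda\vartheta^K)\|f\|_\Fc .
\]
Both $T\lambda^2/\eta$ and $T\lambda\vartheta^K$ are at most $\vartheta^2$. Moreover $h(0)-f$ and $h-h_0-h_1$ have Fock norm at most $C(\vartheta^2+\lambda/\eta)\|f\|_\Fc$. We conclude by \eqref{e:duh} and Lemma~\ref{l:wick}(b).
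\end{proof}

By \eqref{e:tri} and \eqref{e:comp}, the norms of the increments of $E^+$ and $E^-$ differ by $O(\lambda\sqrt N)$, which is negligible in both parts of the theorem. So let $F$ be $E^+$ or $\Phi_0$, and write
\[
F=\tfrac12\,y\cdot\G y=\tfrac12\sum_{a\text{ optical}}\G_az_az_{\bar a},\qquad 2^{-1/2}\le\G_a\le1 .
\]

\paragraph{Proof of (i).} Take $\rho=\beta^{-(1-\gamma)/(8p)}$. Obtain $f$ from $F$ by deleting the monomials that contain a mode $\rho$-close to $\Sigma$. Then $h_0=f$, $\|f\|_\Fc\le C\sqrt N$ and $\|F-f\|_\Fc^2\le C(1+\rho N)$. On quadratic polynomials $\W$ only subtracts a constant. So Lemmas~\ref{l:avoid} and~\ref{l:wick}(b), with \eqref{e:tri}, give
\[
\|F^t-F\|\le C\sqrt N\,(\vartheta+\sqrt\rho+N^{-1/2}).
\]
With \eqref{e:low}, this proves (i).

\paragraph{Proof of (ii).} We test the increment of $F$ against a packet of almost resonant triples. By Lemma~\ref{l:geom} there is a resonant mixed triple with $a$ optical, $\kappa_a\ne0$ and $\bar a,b,c\notin\Sigma$. It is not singular; in particular $b\ne c$. Fix a small neighbourhood of it and a small $\rho$, both independent of $\beta$. Let $\Tc$ be the set of triples in this neighbourhood with wave numbers in $\frac{2\pi}N\mathbb Z$ and $|\Omega|<1/T$. For large $\beta$ we have $\Tc\subset\Sc$. Since $\Omega'\ne0$, we have $|\Tc|\ge cN^2/T$ for large $N$. Put
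\[
f=|\Tc|^{-1/2}\sum_\Tc\varsigma_{abc}\,z_{\bar a}z_bz_c,\qquad|\varsigma_{abc}|=1 .
\]
Then $\|f\|_\Fc=1$, and Lemma~\ref{l:avoid} applies to $f$.

Let $\Delta_\G=\nabla\cdot\G\nabla$ and $\mathcal L(h)=\frac12(\Delta_\G h)(0)$. The functional $\mathcal L$ equals $\G_a$ on $z_az_{\bar a}$ for optical $a$, and vanishes on all other monomials. By \eqref{e:L1},
\[
\mathcal L(h_1(T))=3iA\lambda|\Tc|^{-1/2}\sum_\Tc\varsigma_{abc}\,\G_a(\nu_b+\nu_c)\overline{\theta_{abc}}\int_0^Te^{-i\tau\Omega}\dif\tau .
\]
Each integral has modulus at least $T/2$. Choosing the phases $\varsigma_{abc}$ suitably, we get
\begin{equation}\label{e:signal}
\mathcal L(h_1(T))\ge c\lambda T\sqrt{|\Tc|/N}\ge c\lambda\sqrt{NT}.
\end{equation}

It remains to relate $\mathcal L$ to a covariance. The range of $\G$ lies in the hyperplane $\sum r_x=0$. Integrating by parts twice gives, for any polynomial $v$,
\[
\langle\Delta_\G v\rangle=\bigl\langle(\nabla H\cdot\G\nabla H-\Delta_\G H)\,v\bigr\rangle .
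\]
The factor in parentheses has mean zero, as one sees by taking $v=1$. The polynomials $\nabla H_i\cdot\G\nabla H_j$ and $\Delta_\G H_i$ have bounded norms $\|\cdot\|_+$, by the same counting as in \eqref{e:bracket} and \eqref{e:contr}. So that factor differs from $2F$ by a polynomial with standard deviation $O(\lambda\sqrt N)$. Hence
\[
\Cov(F,v)=\tfrac12\langle\Delta_\G v\rangle+O(\lambda\sqrt N\|v\|).
\]

Take $v=\W g$ with $g=h_0(T)+h_1(T)-f$, so that $\|v\|\le C$. Write $O_\beta$ for bounds that may depend on $\beta$ but not on $N$. We have $\|f\|_+=O_\beta(N^{-1/2})$. By counting indices, $\Delta_\G$ and both parts of $L_1^\Sc$ are bounded for the norms $\|\cdot\|_+$ in bounded degree. So by \eqref{e:plusF} the nonconstant part of $\Delta_\G g$ has Fock norm $O_\beta(1)$. Since $\Delta_\G$ commutes with $\W$, Lemma~\ref{l:wick}(b) gives $\frac12\langle\Delta_\G v\rangle=\mathcal L(h_1(T))+O_\beta(1)$. With Lemma~\ref{l:avoid} and $\sigma_F\le C\sqrt N$, we obtain
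\begin{align*}
\Cov(F^{-T}-F,\W f)&=\Cov(F,(\W f)^T-\W f)\\
&=\mathcal L(h_1(T))+O\bigl(\sqrt N(\vartheta^2+\lambda)\bigr)+O_\beta(1).
\end{align*}
As $\beta\to\infty$ we have $\vartheta^2+\lambda=o(\lambda\sqrt T)$. The left side has modulus at most $C\|F^T-F\|$. So \eqref{e:signal} gives $\|F^T-F\|^2\ge cN\lambda^2T$ for large $N$, which is (ii). \qed

\section{Concluding remarks: the relaxation time}\label{s:rem}

Suppose that the square-root cancellation of Lemma~\ref{l:res} held for all times. Then our argument would give freezing up to times $\beta^{n-1}$, apart from logarithms. This is the time that the golden rule suggests when the resonance with $n$ acoustic phonons is active (compare \cite{HL}). We reach this exponent for $n=2$ only. For $n\ge3$ we have not closed the gap between $n/2$ and $n-1$, because our control of the Dyson series stops at times of order $\beta$.

Theorem~\ref{t:small}(ii) shows that relaxation starts at least at the kinetic rate. It does not show that the correlation eventually loses a fixed fraction of its initial value.

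Finally, all our results concern low temperatures, and at fixed $\beta$ the time in Theorem~\ref{t:unif} stops growing once $\sqrt{m_1/m_2}$ exceeds a multiple of $\beta^{1/3}$. We leave open whether the exponential dependence on the masses observed in \cite{GGMV} persists for arbitrarily large mass ratios at fixed temperature.

\appendix

\section{Normal modes and resonances}\label{a:modes}

Let $w(\kappa)=1+\eps^2e^{i\kappa}$. On vectors $(r_{2j-1},r_{2j})=e^{i\kappa j}(v_1,v_2)$, the operator $DD^T$ acts by the matrix
\[
\frac12\begin{pmatrix}1+\eps^2&-\bar w\\-w&1+\eps^2\end{pmatrix}.
\]
This gives \eqref{e:freq}. It also shows that, for a hard mode on the branch $\pm$, the $r$-part of $e_a$ is, up to a phase,
\begin{equation}\label{e:vec}
\frac{e^{i\kappa j}}{2\sqrt N}\,\bigl(1,\mp w/|w|\bigr).
\end{equation}
Since $(\omega^+)^2+(\omega^-)^2=1+\eps^2$ and $\omega^+\omega^-=\eps|\sin(\kappa/2)|$, we can write
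\[
\omega^-=\sqrt{1+\eps^2}\sin\phi,\quad\omega^+=\sqrt{1+\eps^2}\cos\phi,\quad
\phi(\kappa)=\tfrac12\arcsin\bigl(\varkappa|\sin(\kappa/2)|\bigr),
\]
with $\varkappa=2\eps/(1+\eps^2)<1$. We have $0\le\phi<\pi/4$, and
\[
\frac{\dif^2}{\dif\xi^2}\arcsin(\varkappa\sin\xi)=-\frac{\varkappa(1-\varkappa^2)\sin\xi}{(1-\varkappa^2\sin^2\xi)^{3/2}} .
\]
So $\phi''<0$ and $(\omega^-)''<0$ on $(0,2\pi)$. The function $\phi$ is even, vanishes at $0$, and is concave and increasing on $[0,\pi]$. It is therefore subadditive on the circle.

\paragraph{Proof of \eqref{e:three}.} The values $\phi_1,\phi_2,\phi_3$ of $\phi$ on a triple satisfy the triangle inequalities. If the three modes are optical, then $|\Omega|\ge2-\sqrt2$.

Suppose that exactly two are optical, with values $\phi_1,\phi_2$. If they enter $\Omega$ with the same sign, then $|\Omega|\ge1$. Otherwise we use
\[
|\cos\phi_1-\cos\phi_2|\le\phi_3/\sqrt2\le\tfrac\pi4\sin\phi_3 ,
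\]
which gives $|\Omega|\ge(1-\pi/4)\sin\phi_3$.

If all three are acoustic, let $\phi_3$ be the largest value. Since $\phi_3\le\phi_1+\phi_2\le\pi/2$,
\[
|\Omega|\ge\sin\phi_1+\sin\phi_2-\sin(\phi_1+\phi_2)=4\sin\tfrac{\phi_1}2\sin\tfrac{\phi_2}2\sin\tfrac{\phi_1+\phi_2}2\ge c\,\phi_1\phi_2\phi_3 .
\]

\paragraph{Proof of \eqref{e:sub}.} Let $\delta_0=(1-(n-1)\eps)/2>0$. We may assume $\delta\le\delta_0$. If $|\Omega_n|\le\delta_0$, then $\omega^-(\kappa_j)\ge\delta_0$ for every $j$. Take $\zeta\in C_c^\infty(0,2\pi)$ with $0\le\zeta\le1$ and $\zeta=1$ where $\omega^-\ge\delta_0$. Let $\mathfrak n$ be the image under $\Omega_n$ of the measure $\prod_j\zeta(\kappa_j)\dif\kappa_j/2\pi$. Expanding $e^{i\tau\omega^+(\kappa)}=\sum_l\alpha_le^{il\kappa}$, we find
\[
\hat{\mathfrak n}(\tau)=\sum_l\alpha_lG_l^n,\qquad G_l=\frac1{2\pi}\int\zeta(\kappa)e^{i(l\kappa-\tau\omega^-(\kappa))}\dif\kappa .
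\]
By Parseval's identity, $\sum|\alpha_lG_l|\le1$. Since $(\omega^-)''\ne0$ on the support of $\zeta$, van der Corput's lemma gives $|G_l|\le C(1+|\tau|)^{-1/2}$, uniformly in $l$. As $n\ge3$, we get $|\hat{\mathfrak n}(\tau)|\le C(1+|\tau|)^{-1}$. Testing against a Fej\'er kernel gives $\mathfrak n([-\delta,\delta])\le C\delta\int_{|\tau|\le1/\delta}|\hat{\mathfrak n}|$, and \eqref{e:sub} follows.

\paragraph{Proof of Lemma~\ref{l:geom}.} By \eqref{e:three}, a resonant triple that is not mixed contains the mode $\kappa=\nu=0$. So a hard mode belongs to finitely many such triples.

Up to signs and order, a resonant mixed triple is a zero of $\Omega_2(\kappa_1,\kappa_2)$. Let $\kappa_0=\kappa_1+\kappa_2$, and fix one of $\kappa_0,\kappa_1,\kappa_2$. The remaining circle contains points where $\kappa_1=0$ or $\kappa_2=0$. At these points $\Omega_2\ge1-\eps$, and between them $\Omega_2$ is analytic. So it has finitely many zeros on the circle. This proves the first assertion.

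Let $v_0=(\omega^+)'(\kappa_0)$ and $v_j=(\omega^-)'(\kappa_j)$ for $j=1,2$. At a singular triple two of these velocities coincide. If there were infinitely many singular triples, then $\Omega_2=0$ and $v_i=v_j$ would hold along an analytic arc, for some $i\ne j$. Let $l$ be the third index. Along the arc, $0=\dif\Omega_2=\pm(v_l-v_i)\,\dif\kappa_l$. By the first assertion $\kappa_l$ is not constant, so the three velocities coincide. Strict concavity of $\omega^-$ gives $\kappa_1=\kappa_2$ on the arc. Then the analytic function $\Omega_2(\kappa,\kappa)$ vanishes on all of $(0,2\pi)$, which is false near $0$.

If $m_1/m_2<3$, then $\Omega_2(\pi,\pi)=\sqrt{1+\eps^2}-2\eps<0$, while $\Omega_2>0$ on the boundary of $[0,2\pi]^2$. So there are infinitely many zeros. (This threshold was found in \cite{P}.) Finally, let $a$ be optical and let $b,c$ be hard acoustic modes. By \eqref{e:vec},
\[
|\theta_{abc}|=\frac{\bigl|1-\Xi/|\Xi|\bigr|}{8\sqrt N},\qquad\Xi=\overline{w(\kappa_a)}\,w(\kappa_b)\,w(\kappa_c).
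\]
A direct computation gives $\operatorname{Im}\Xi=4\eps^2(1-\eps^2)\sin\frac{\kappa_b}2\sin\frac{\kappa_c}2\sin\frac{\kappa_b+\kappa_c}2$. This is nonzero if $\kappa_a\ne0$. \qed

\section{Proof of Lemma~\ref{l:nf}}\label{a:nf}

We may assume $R\ge2$. For $j<R$, the inverse of $L_0$ on $\Pi\Pc_{j+2}$ has norm at most $(R+1)/(R-j)$. Put $w_j=\prod_{i=1}^j\frac{R+1}{R-i}$ and $w_0=1$. The factors increase with $i$. Hence, for indices between $1$ and $R-1$,
\[
w_iw_j\le w_1w_{i+j-1}\le3w_{i+j-1},\qquad w_j^{1/j}\le w_{R-1}^{1/(R-1)}\le3e .
\]
For $0\le\xi\le1$ and a series $f=\sum_{j\ge1}\lambda^jf_j$ with $f_j\in\Pc_{j+2}$, put
\[
[f]=\sum_{j=1}^{R-1}\frac{\xi^j\|f_j\|_+}{(j-1)!\,w_j},\qquad
[f]'=\sum_{j=1}^{R-1}\frac{\xi^j\|f_j\|_+}{(j-1)!\,w_{j-1}} .
\]
Then $[f]\le[f]'$, $[\chi]\le[\Psi]'$ and $[H']'\le C_1\xi$, with $C_1=C_1(A,B)$. Since
\[
(i+2)(j+2)(i-1)!\,(j-1)!\le9\,i!\,j!\le9\,(i+j-1)!\,,
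\]
inequality \eqref{e:bracket} gives $[\{f,g\}]'\le C_2[f][g]$ with an absolute constant $C_2$.

By \eqref{e:hom}, the quantity $X(\xi)=[\Psi]'$ satisfies
\[
X\le C_1\xi+(e^{C_2X}-1)(C_1\xi+X).
\]
Define $X_*$ by $e^{C_2X_*}=4/3$. Then $X\le X_*$ implies $X\le2C_1\xi$. Since $X$ is continuous and $X(0)=0$, we get $X\le X_*$ at $\xi_*=\min(1,X_*/(4C_1))$.

Finally, $\|\{\chi_j,\Phi_0\}\|_+\le(j+2)\|\chi_j\|_+\le2^{j+1}\|\chi_j\|_+$. So at $\xi=\xi_*/2$ we have $[\{\chi,\Phi_0\}]\le2X_*$, and hence $[e^{-\ad}\Phi_0-\Phi_0]\le2X_*e^{C_2X_*}$. This gives $\|\Phi_j\|_+\le C_0^j(j-1)!\,w_j$, and the lemma follows. \qed

\section{Proof of Lemma~\ref{l:wick}}\label{a:wick}

\paragraph{(a)} Since $A^2<4B$, we have $U(r)\ge c_0(r^2+\lambda^2r^4)$. The implicit function theorem gives $P=O(\lambda)$. Let $v(r)=U(r)-r^2/2-Pr$. Shifting the contour of integration by $z$ gives
\[
\E e^{zr}=e^{z^2/2}\,\E e^{v(r)-v(r+z)} .
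\]
For $\lambda|z|\le1$ we have $|v(r+z)-v(r)|\le\delta\,(1+U(r))$, with $\delta=C_0\lambda(1+|z|)^3$. If $\delta\le1/4$, the last expectation differs from $1$ by at most $\delta\,\E[(1+U)e^{(1+U)/4}]\le C_0\delta$. This proves (a).

\paragraph{(b)} We have $\W y^\alpha=\prod_iA_{i,\alpha_i}(y_i)$, where $\sum_mA_{i,m}(y_i)z^m/m!=e^{zy_i-\psi_i(z)}$. For $1\le m\le s$ we have $\E A_{i,m}=0$. On the circle $|z|=\sqrt m$, part (a) gives
\[
\E|e^{zy_i-\psi_i(z)}|^2=e^{\psi_i(2\operatorname{Re}z)-2\operatorname{Re}\psi_i(z)}\le C_0^m .
\]
So Cauchy's formula gives $\E|A_{i,m}|^2\le C_0^m\,m!$. If $\alpha$ and $\alpha'$ have different supports, then $\W y^\alpha$ and $\W y^{\alpha'}$ are orthogonal for $\E$. At most $2^s$ multi-indices of degree at most $s$ have a given support. Hence
\begin{equation}\label{e:prod}
\E|\W f|^2\le C_0^s\|f\|_\Fc^2 .
\end{equation}

To pass to $\mu$, let $\varpi_m$ be the density of $r_1+\dots+r_m$ under the product measure. As $\lambda\to0$, $\varpi_1$ tends to the standard Gaussian density in the Schwartz topology. So, uniformly for small $\lambda$, we have $|\hat\varpi_1(\xi)|\le(1+c_0\xi^2)^{-1}$ and $\hat\varpi_1(\xi)=1-\psi''(0)\xi^2/2+O(|\xi|^3)$. Fourier inversion gives $\sup\varpi_m\le C_0m^{-1/2}$ for all $m$, and $\varpi_{2N}(0)\ge c_0N^{-1/2}$ for large $N$.

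Split the sites into $s+1$ blocks, each with at least $N/(s+1)$ sites. The marginal of $\mu$ outside a block of $m$ sites has density at most $\sup\varpi_m/\varpi_{2N}(0)\le C_0\sqrt s$ with respect to the product measure. Each monomial $y^\alpha$ of $f$ misses some block. So $f$ is a sum of $s+1$ polynomials, each missing one block and having Fock norm at most $\|f\|_\Fc$. Their images under $\W$ miss the same blocks. Applying \eqref{e:prod} to each of them proves (b).

\paragraph{(c)} Write $\psi_i(z)=\sum_{m\ge2}\psi_{i,m}z^m$, and put $b_m=\max_i|\psi_{i,m}|$. In terms of the $\partial_a$, the operator $\sum_i\psi_{i,m}\partial_{y_i}^m$ has coefficients of modulus at most $4b_mN^{1-m/2}$. They vanish unless the $m$ wave numbers add up to zero, which leaves $4^mN^{m-1}$ terms. So for $m\le d\le s$ this operator maps $\Pc_d$ to $\Pc_{d-m}$, with
\begin{equation}\label{e:contr}
\Bigl\|\sum_i\psi_{i,m}\partial_{y_i}^mf\Bigr\|_+\le4(4s)^mb_m\|f\|_+ .
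\end{equation}
Let $g=\W^{-1}f$, with homogeneous components $g_d$. Then $\|g_{s-j}\|_+$ is at most $s^j\|f\|_+$ times the coefficient of $z^j$ in $\exp(4\sum_mb_m(4z)^m)$. By (a), $b_m\le C_0s\,(8\sqrt s)^{-m}$. Evaluating the series at $z=\sqrt s$ gives $\|g_{s-j}\|_+\le C_0^ss^{j/2}\|f\|_+$. Since $\sigma_f\le\|\W(g-g_0)\|$, part (c) follows from (b) and \eqref{e:plusF}.

\paragraph{(d)} The first assertion follows from the counting in \eqref{e:contr}. By (a), for $m\le s$ the coefficients $\psi_{i,m}$ differ from those of $z^2/2$ by $O(\lambda)$. So the same counting shows that the components of $\W^{-1}f-\tilde f$ have norm $\|\cdot\|_+$ of order $\lambda$. Apply (b) and \eqref{e:plusF} to the nonconstant components. \qed

\section{Proof of Lemma~\ref{l:iter}}\label{a:iter}

We may take $M=1$. If $I'$ and $I''$ are the first and second halves of $I$, then
\[
X_k(I)=\sum_{j=0}^kX_j(I'')X_{k-j}(I'),\qquad X_0=1 .
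\]
Let $a_k=\sup_I|I|^{-k/2}\|X_k(I)\|$. This is finite, and $a_1\le1$.

For $k=2$ we get $\|X_2(I)\|\le\|X_2(I')\|+\|X_2(I'')\|+|I|/2$. Also $\|X_2(I)\|\le|I|/2$ when $|I|\le1$. Halving $\lceil\log_2T\rceil$ times gives $a_2\le\Lambda^2$, where $\Lambda^2=1+\lceil\log_2T\rceil$.

For $k\ge3$ we get $(2^{k/2}-2)\,a_k\le\sum_{j=1}^{k-1}a_ja_{k-j}$, and so $a_k\le2\sum_{j=1}^{k-1}a_ja_{k-j}$. By induction, $a_k$ is at most $2^{k-1}\Lambda^k$ times the $(k-1)$-th Catalan number. Hence $a_k\le(8\Lambda)^k$. \qed

\end{document}
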